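# ALL-ORDER CONDITIONS FOR VANISHING KINETIC MIXING IN $U(1)^a\times U(1)^b$ MODELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which vectorlike $U(1)^a\times U(1)^b$ matter contents can do without the third gauge coupling $g^{ab}$. For massive fermions and scalars, the gauge bosons can remain unmixed at all momenta and to all orders if and only if the spectrum is invariant under the reflection of one of the two charges. This proves, for the physical mixing, a conjecture of del Aguila, Masip and Pérez-Victoria. When the reflection is absent we find the exact loop order at which the gauge interactions first generate mixing. It is at most $N$, the number of fields carrying both charges. This bound is attained for every $N$, and we classify the spectra that attain it. If only the ultraviolet divergences are required to cancel, the reflection is still necessary for the charges of any number of scalars and of up to six fermions (seven for integer charges). For more fermions this last statement is conditional on the nonvanishing of the quenched QED $\beta$-function coefficients beyond six loops.

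## 1. Introduction.

A theory with two Abelian gauge factors admits a kinetic term mixing the two field strengths, and loops of fields carrying both charges generate it [1]. This term affects the couplings of $Z'$ bosons and dark photons, so it is important to know when it can be left out.

Del Aguila, Masip and Pérez-Victoria [2] showed that a $U(1)^a\times U(1)^b$ model is renormalized by three gauge couplings, $g^a$, $g^b$ and $g^{ab}$. They gave the one-loop condition on the charges under which $g^{ab}$ may be dropped, and exhibited a spectrum that satisfies it but has a nonzero two-loop charge trace. From their examples they conjectured that only an exact symmetry can remove $g^{ab}$ at every order.

The running of the mixing has since been obtained for general theories at two loops [3] and up to four loops [4]. It is standard that a charge conjugation acting on one factor is *sufficient* to forbid the mixing [2,5] (see Ref. [6] for a general discussion of sufficient conditions). Models are also known where the mixing is postponed to three or four loops, or to six if it is mediated by gravitons [7].

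We know of no proof of *necessity*. It cannot follow from the charge traces of any fixed order. Nor is it automatic, since some relations among couplings are stable without an ordinary symmetry [8]. A nonzero charge trace is not enough: one must show, at arbitrarily high order, that the integrals multiplying it do not add up to zero and are not cancelled by other traces.

We address this problem in the vectorlike models of Ref. [2]. Call a field *bicharged* if both of its charges are nonzero. Call a spectrum *balanced* if its bicharged fields can be grouped in pairs of equal spin and mass, with charges $(q^a,q^b)$ and $\pm(q^a,-q^b)$. Our results are the following.

- A massive spectrum allows the physical mixing to vanish to all orders if and only if it is balanced. For any other spectrum we give the first nonzero term.

- With $N$ bicharged fields this term has at most $N$ loops. The bound is attained exactly by regular polygons of charges. For integer charges and $N\ge4$ it improves to $N-1$, but no bound independent of $N$ exists.

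- Stability of $g^{ab}=0$ in minimal subtraction forces the scalar charges to be balanced, whatever their number. For a wide class of potentials it forces the quartic couplings to be symmetric too. For fermions it reduces to one universal number per loop order, which is known to be nonzero through six loops.

Section 2 fixes the notation and the conditions to be studied. Section 3 proves the all-order criterion, and Section 4 finds how long the mixing can be delayed. Section 5 treats the ultraviolet divergences, and Section 6 contains the conclusions. The threshold singularities used in Section 3 are collected in the Appendix.

## 2. Classical Lagrangian and conditions on the mixing.

We consider Dirac fermions $f_i$ and complex scalars $\phi_i$, without Yukawa couplings:

$$
{\cal L}=-\tfrac14F^T_{\mu\nu}KF^{\mu\nu}+\sum_i\bar f_i(i\gamma^\mu D_\mu-m_i)f_i+\sum_i\left(|D_\mu\phi_i|^2-m_i^2|\phi_i|^2\right)-V. \tag{1}
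$$

Here $D_\mu=\partial_\mu+iq^a_iA^a_\mu+iq^b_iA^b_\mu$, and $V$ contains the cubic and quartic scalar terms. The gauge couplings of Ref. [2] have been absorbed in the kinetic matrix:

$$
K^{-1}=gg^T,\qquad g=\begin{pmatrix}g^a&g^{ab}\\0&g^b\end{pmatrix},\qquad K^{ab}=-\frac{g^{ab}}{(g^a)^2g^b}. \tag{2}
$$

By the Ward identities the charges and the fields $A^{a,b}$ are not renormalized in this normalization. The inverse transverse propagator at squared momentum $s$ is proportional to $s\,{\cal K}(s)$, where

$$
{\cal K}(s)=K+\Pi(s) \tag{3}
$$

and $\Pi$ is the one-particle irreducible vacuum polarization. The matrix ${\cal K}^{-1}(s)$ is the matrix of effective charges. It does not depend on the gauge or on the scheme.

A *model* consists of a spectrum (spins, charges and pole masses) and a linear space of allowed potentials $V$, which must contain its own counterterms. The couplings $g^a$, $g^b$ and those in $V$ are free, and all statements hold order by order in them. There are two ways to ask that $g^{ab}$ be absent.

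- The model is **unmixed** if $K^{ab}$ can be chosen so that ${\cal K}^{ab}(s)=0$ for all $s<0$. Then the measured $g^{ab}$ vanishes at every scale.

- The model is **stable** if, in minimal subtraction, $\beta^{ab}\equiv dK^{ab}/d\ln\mu$ vanishes at $K^{ab}=0$. Then no divergent mixing counterterm is needed.

A balanced spectrum admits an unmixed model. To see this, replace fields by their conjugates where necessary so that all $q^a_i\geq0$. Let the *reflection* send $A^b\to-A^b$, exchange the members of each pair, and charge conjugate the fields with $q^a_i=0$, $q^b_i\ne0$. If $K^{ab}=0$ and $V$ is restricted to invariant potentials, this is an exact symmetry of the dimensionally regularized theory. Since ${\cal K}^{ab}$ is odd under it, it vanishes. For stability it is enough that the charges be balanced, because $\beta^{ab}$ does not depend on the masses.

To study the converse we define

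$$
u_i=(q^a_i)^2,\qquad v_i=(q^b_i)^2,\qquad w_i=q^a_iq^b_i,\qquad p_i=(u_i,v_i). \tag{4}
$$

We group the fields in *classes* $c$ of equal spin and mass. For a point $p$ and a polynomial $h(u,v)$ let

$$
\nu_c(p)=\sum_{i\in c,\ p_i=p}w_i,\qquad M_c[h]=\sum_{i\in c}w_i\,h(p_i)=\sum_p\nu_c(p)\,h(p). \tag{5}
$$

The point $p_i$ fixes $|w_i|$. Hence the spectrum is balanced if and only if all the $\nu_c$ vanish. Finally, set

$$
L_c=1+\min\{\deg h:\ M_c[h]\neq0\},\qquad L_*=\min_cL_c, \tag{6}
$$

with $L_c=\infty$ for a balanced class.

Suppose that $\nu_c$ is nonzero at $D_c\ge1$ points. Choose one of them, and through each of the others draw a line that misses it. The product $h$ of the corresponding linear functions has degree $D_c-1$, and $M_c[h]\ne0$. Therefore an unbalanced class with $N_c$ bicharged fields satisfies

$$
L_c\le D_c\le N_c. \tag{7}
$$

## 3. Mixing to all orders: unbroken case.

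In this Section all charged fields are massive. We renormalize the masses on shell and impose $\Pi(0)=0$, so an unmixed model must have $K^{ab}=0$. We may set the renormalized $V$ to zero, since this point belongs to every model. Divergent four-scalar subdiagrams are subtracted minimally.

A diagram for $\Pi^{ab}$ then consists of closed matter loops joined by $aa$ and $bb$ propagators. Each subtraction carries the charge factor of the subdiagram it subtracts. Apart from the charge factors, diagrams and subtractions depend on the fields only through their masses and spins. Thus, once a class $c$ is assigned to each matter loop, the sum over fields gives one factor

$$
\sum_{i\in c}(q^a_i)^{n_a}(q^b_i)^{n_b} \tag{8}
$$

per loop. Here $n_a$ and $n_b$ count the gauge lines of each type ending on that loop.

By Furry's theorem only loops with even $n_a+n_b$ contribute. The total number of $b$ ends is odd, because there is one external $A^b$ and each internal $b$ line has two ends. Hence at least one matter loop has both $n_a$ and $n_b$ odd. Its factor (8) is

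$$
M_c[u^jv^k],\qquad n_a+n_b=2(j+k+1). \tag{9}
$$

A connected diagram with $r$ matter loops and $I$ internal gauge lines has $r+I-(r-1)=I+1$ loops. An $L$-loop diagram therefore has $2L$ gauge ends, including the two external ones. It follows that $j+k\le L-1$ in Eq. (9), with equality only if there is a single matter loop.

By the definition of $L_*$, all contributions with $L<L_*$ vanish. At $L=L_*$ so do all those with more than one matter loop. The remaining diagrams are those of quenched spinor or scalar QED. Summing over the type of each internal line replaces the fine structure constant by

$$
\alpha(p)=\frac{(g^a)^2u+(g^b)^2v}{4\pi}. \tag{10}
$$

We obtain

$$
{\cal K}^{ab}(s)=\sum_cM_c[\alpha^{L_*-1}]\;F^c_{L_*}(s)+\text{higher loops}. \tag{11}
$$

The function $\alpha^{L-1}F^c_L(s)$ is the quenched $L$-loop vacuum polarization of one field of unit charge, with the spin and mass of the class $c$.

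It remains to show that Eq. (11) cannot vanish. We prove that at every fixed $L$ the functions $F^c_L$ are linearly independent.

Every cut separating the two external vertices of a quenched diagram crosses the matter loop at least twice. Hence $F^c_L$ is analytic for $s<4m_c^2$. At $s=4m_c^2$ it has a Coulomb singularity, whose coefficient is known for all $L$. The Appendix shows that this coefficient is nonzero for both spins, and that at the same $L$ the fermion singularity is stronger than the scalar one.

Now suppose that $\sum_cA_cF^c_L(s)=0$ for $s<0$, and let $m$ be the smallest mass with some $A_c\neq0$. The relation extends by analyticity to $s<4m^2$, and the heavier classes are analytic at $4m^2$. The strongest singularity there can only come from the fermion class of mass $m$, so its coefficient is zero. The singularity of the scalar class of mass $m$ then has nothing to cancel against, so its coefficient is zero too. This contradicts the choice of $m$.

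Finally,

$$
(4\pi)^{L-1}M_c[\alpha^{L-1}]=\sum_{j+k=L-1}\binom{L-1}{j}(g^a)^{2j}(g^b)^{2k}\,M_c[u^jv^k]. \tag{12}
$$

For $L=L_*$ this polynomial is nonzero for at least one class. Together with Section 2, this proves our central statement.

> **(A)** *A massive spectrum admits an unmixed model if and only if it is balanced. Otherwise the gauge interactions first generate mixing at exactly $L_*$ loops, with the value (11). If there are $N$ bicharged fields, then $L_*\leq N$.*

For a theory of fermions, (A) says that the absence of mixing is equivalent to an exact $Z_2$ symmetry of the Lagrangian. With scalars it gives the symmetry of the kinetic and mass terms. We return to $V$ in Section 5. There are three immediate extensions.

- The ratio $g^a/g^b$ need not be varied. The polynomial (12) vanishes for at most $L_*-1$ positive ratios, and at every other fixed ratio the mixing appears at $L_*$ loops.

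- Balance remains necessary if Yukawa or non-Abelian interactions are added, provided that they can be switched off at fixed masses.

- The same criterion holds for the mixing between $U(1)^r$ and $U(1)^{r'}$, with free coupling matrices inside each factor and vector charges $\mathbf q^a$, $\mathbf q^b$. Each order is polynomial in the two blocks of $K^{-1}$, so we may take them proportional to $\mathbf n\mathbf n^T$ and $\mathbf n'\mathbf n'^T$. This gives the model above with charges $(\mathbf n\cdot\mathbf q^a,\ \mathbf n'\cdot\mathbf q^b)$. Generic projections create no new zeros and no new coincidences up to sign, so an unbalanced spectrum stays unbalanced.

As an illustration, take degenerate fermions with the charges of a **16** of $SO(10)$. They have $L_*=2$ in the $(Y,\chi)$ basis and are balanced in the $(T^R_3,B-L)$ basis. These are the two examples of Ref. [2].

## 4. Models with delayed mixing.

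We first show that the bound in (A) is optimal. Take $N$ degenerate fermions with charges

$$
(q^a_k,q^b_k)=(\cos\theta_k,\sin\theta_k),\qquad\theta_k=\theta_0+\frac{\pi k}{N},\qquad \sin2N\theta_0\ne0, \tag{13}
$$

for $k=0,\dots,N-1$. Here $w=\frac12\sin2\theta$ and $u=1-v=\frac12(1+\cos2\theta)$. The functions $w\,h$ with $\deg h\le n-1$ therefore span the same space as $\sin2\theta,\dots,\sin2n\theta$. The sum $\sum_k\sin2n\theta_k$ is zero for $0<n<N$ and equals $N\sin2N\theta_0$ for $n=N$. Thus $L_*=N$, and

$$
M[\alpha^{N-1}]=\frac N2\,\sin2N\theta_0\left[\frac{(g^a)^2-(g^b)^2}{16\pi}\right]^{N-1}. \tag{14}
$$

The zero at $g^a=g^b$ reflects a discrete rotation symmetry present only at that ratio.

Conversely, suppose that $N\ge2$ bicharged fields have $L_*=N$. By Eq. (7) they form a single class and their points $p_i$ are distinct. Moreover,

$$
\sum_iw_i\,h(p_i)=0\qquad\text{whenever }\deg h\le N-2. \tag{15}
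$$

The points must be collinear. Otherwise some line would contain $p_2$ and $p_3$ but not $p_1$. Multiplying it by $N-3$ lines through the remaining points, all missing $p_1$, would give an $h$ violating Eq. (15).

Let $t$ be an affine coordinate on the common line. Eq. (15) is a Vandermonde system with solution

$$
w_i=\frac{C}{\prod_{j\ne i}(t_i-t_j)},\qquad C\neq0, \tag{16}
$$

so the $w_i$ alternate in sign along the line. If the line were vertical or had nonnegative slope, $|w|=\sqrt{uv}$ would be strictly monotonic along it. The alternating sum $\sum_iw_i$ could then not vanish, against Eq. (15). The slope is therefore negative. Rescaling $q^a$ and $q^b$, which does not change $L_*$, puts all the charges on the unit circle.

We now argue as in the theory of designs on the circle [9]. Write $z_i=e^{2i\theta_i}$. Eq. (15) says that $\sum_iz_i^n$ is real for $1\le n\le N-1$. By Newton's identities the elementary symmetric functions $e_1,\dots,e_{N-1}$ of the $z_i$ are real. Since $|z_i|=1$, we also have $e_n=e_N\,\bar e_{N-n}$.

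If one of $e_1,\dots,e_{N-1}$ were nonzero, $e_N$ would be real as well. The set $\{z_i\}$ would then be invariant under conjugation, and the spectrum would be balanced. Hence $e_1=\dots=e_{N-1}=0$, and the $z_i$ are the $N$th roots of a single number. This is Eq. (13).

Three consecutive charge vectors in Eq. (13) obey

$$
q_{k-1}+q_{k+1}=2\cos(\pi/N)\,q_k, \tag{17}
$$

and rescalings preserve this relation. For $N\ge4$ the number $2\cos(\pi/N)$ is an algebraic integer strictly between 1 and 2, so it is irrational. The charges cannot then all be integers. For $N=2$ and $N=3$ integer solutions exist:

$$
\{(1,2),\,(2,-1)\},\qquad\{(5,1),\,(4,-2),\,(1,3)\}. \tag{18}
$$

For the second set $M[1]=M[u]=M[v]=0$, while $(4\pi)^2M[\alpha^2]=120\,[3(g^a)^2-(g^b)^2]^2$.

Integer charges can nevertheless delay the mixing to any order $L$. This follows from the counting argument for the Prouhet–Tarry–Escott problem [10], a problem that has also appeared in anomaly cancellation [11]. Let $n=(L-1)^2+1$. There are $\binom Xn$ subsets of $\{1,\dots,X\}$ with $n$ elements. Their lists of power sums of degrees $1,3,\dots,2L-3$ take at most $n^{L-1}X^{(L-1)^2}$ values. For large $X$, two different subsets must share the same list.

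Assign degenerate fermions of charges $(x,1)$ to the elements of one subset and $(x,-1)$ to those of the other. This spectrum is unbalanced, and all its moments of degree at most $L-2$ vanish. We have shown:

> **(B)** *For every $N\ge2$, a spectrum with $N$ bicharged fields has $L_*=N$ if and only if these fields have equal spin and mass and the charges (13), up to conjugation of fields and rescaling of $q^a$ and $q^b$. An unbalanced spectrum with integer charges and $N\geq4$ has $L_*\le N-1$. For every $L$ there is an unbalanced spectrum with integer charges, $N\le2(L-1)^2+2$ and $L_*\ge L$.*

## 5. Ultraviolet divergences: unbroken and spontaneously broken cases.

We now ask only for stability. Masses and vacuum expectation values do not enter $\beta^{ab}$, so the results apply in both phases. There are just two classes, scalars and fermions. Thresholds give no information here, and a different argument is needed.

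### Scalar charges.

Let $\Lambda$ be the space of real symmetric matrices $\lambda$ for which the model allows the potential

$$
V=\tfrac12\sum_{i,j}\lambda_{ij}|\phi_i|^2|\phi_j|^2. \tag{19}
$$

The model may allow other terms too. The potentials (19) conserve each scalar number and do not generate such terms, so $\Lambda$ is closed under renormalization.

At $g^{ab}=0$ the general one-loop equation [12] becomes

$$
16\pi^2\frac{d\lambda_{ij}}{d\ln\mu}=(\lambda*\lambda)_{ij}-6(x_i+x_j)\lambda_{ij}+12\left[(g^a)^2q^a_iq^a_j+(g^b)^2q^b_iq^b_j\right]^2, \tag{20}
$$

where $x_i=4\pi\alpha(p_i)$ and

$$
(\lambda*\lambda')_{ij}=(\lambda\lambda'+\lambda'\lambda)_{ij}+\lambda_{ij}(\lambda'_{ii}+\lambda'_{jj})+\lambda'_{ij}(\lambda_{ii}+\lambda_{jj})+4\lambda_{ij}\lambda'_{ij}. \tag{21}
$$

The right-hand side of Eq. (20) lies in $\Lambda$ for all $g^a$, $g^b$ and $\lambda\in\Lambda$. Separating powers of the couplings gives three properties.

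(i) $\Lambda$ contains the matrices $u_iu_j$ and $v_iv_j$.

(ii) $\Lambda$ is closed under multiplication of the entries by $u_i+u_j$ or $v_i+v_j$. By polynomial interpolation it contains the *$P$-component* of each of its elements, obtained by keeping only the entries with $p_i+p_j=P$.

(iii) $\Lambda$ is closed under the product $*$.

Quartic couplings first enter the gauge $\beta$-function at three loops [13]. For real scalars with $V=\lambda_{ABCD}\phi_A\phi_B\phi_C\phi_D/4!$ and one $U(1)$ with generator $S$, the term quadratic in $\lambda$ is

$$
(16\pi^2)^3\frac{dg}{d\ln\mu}\supset-\frac{g^3}{24}(S^2)_{AB}\lambda_{ACDE}\lambda_{BCDE}. \tag{22}
$$

Its diagrams have no internal gauge lines and are bilinear in the two external currents. The mixed term is therefore obtained by replacing $S^2$ with $S^aS^b$. For the potential (19) this gives

$$
(16\pi^2)^3\beta^{ab}\supset B(\lambda,\lambda),\qquad B(\lambda,\lambda')=\sum_{i,j}(1+\delta_{ij})\,w_i\,\lambda_{ij}\lambda'_{ij}. \tag{23}
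$$

This is the only term of order $g^0\lambda^2$. Stability thus requires $B(\lambda,\lambda)=0$ on $\Lambda$, and hence $B(\lambda,\lambda')=0$ for all $\lambda,\lambda'\in\Lambda$.

Apply this to the $P$-component of $u_iu_j$. Let $n(p)$ be the number of scalars at $p$, let $\nu$ be the function (5) for the scalars, and let $u(p)$ denote the first coordinate of $p$. For every $P$ we find

$$
\sum_{p+p'=P}\nu(p)\,u(p)^2\;n(p')\,u(p')^2+\nu(P/2)\,u(P/2)^4=0. \tag{24}
$$

Suppose that $\nu\not\equiv0$, and order the points lexicographically. Let $p_1$ be the largest point with $\nu\neq0$, and let $p_2\geq p_1$ be the largest occupied point. Both have $u>0$. For $P=p_1+p_2$ the sum in Eq. (24) has exactly one nonzero term, the one with $p=p_1$ and $p'=p_2$. The last term of Eq. (24) vanishes if $p_2>p_1$, and it has the same sign as the sum if $p_2=p_1$. Eq. (24) is violated in both cases. The scalar charges must therefore be balanced.

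### Scalar potential.

Assume in addition that no scalar is neutral and that no two have equal or opposite charge vectors. Each occupied point then holds either one pair of bicharged fields or one field with $w=0$. We show that every $\lambda\in\Lambda$ is invariant under the reflection.

Denote by $\lambda_{pp'}$ the block of $\lambda$ with rows at $p$ and columns at $p'$, together with its transpose. Let $J_{pp'}$ be the block with all entries equal to one.

First suppose that $J_{pp}\in\Lambda$, and let $p'\neq p$. The $(p+p')$-component of $\lambda*J_{pp}$ is $\lambda_{pp'}$ with $1+J_{pp}$ acting on its index at $p$. This operator has eigenvalue 3 on vectors even under the exchange of the pair and 1 on odd ones. For a single field it equals 2. Applying it twice and taking linear combinations, we see that the even and odd parts of $\lambda_{pp'}$ lie separately in $\Lambda$.

Next we check that every $J_{pp}$ does lie in $\Lambda$. Let $p_0$ be the largest occupied point with $u>0$. The $2p_0$-component of $u_iu_j$ gives $J_{p_0p_0}\in\Lambda$. The previous step, applied to $u_iu_j$, gives $J_{p_0p}\in\Lambda$ for every other $p$ with $u>0$. The $2p$-component of $J_{p_0p}*J_{p_0p}$ is $2n(p_0)J_{pp}$. The points with $u=0$ are reached in the same way from $v_iv_j$.

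Every off-diagonal block of $\lambda$ therefore splits, within $\Lambda$, into parts of definite parity in each index. A part that breaks the reflection is odd in one index, say that at $p$, and even in the other. Its entries are $C\,\mathrm{sign}(w_i)$. The same block of $u_iu_j+v_iv_j$ is a positive multiple of $J_{pp'}$, so $J_{pp'}\in\Lambda$. Pairing the two with $B$ gives $2n(p')|w(p)|\,C=0$, and thus $C=0$.

Once the off-diagonal blocks are removed, (ii) separates the diagonal ones. For a pair $i,j$ at $p$,

$$
0=B(\lambda_{pp},J_{pp})=2w_i(\lambda_{ii}-\lambda_{jj}). \tag{25}
$$

Hence $\lambda$ is invariant.

The argument also applies to unmixed models. At order $g^0\lambda^2$, the coefficient of $\ln(-s)$ in ${\cal K}^{ab}$ for $s\to-\infty$ is proportional to $B(\lambda,\lambda)$, which must again vanish.

### Fermion charges.

With the scalar charges balanced, set $V=0$. All scalar moments vanish, and the counting of Section 3 applies unchanged to the counterterms. Let $L_f$ be the integer (6) for the set of all fermions. There is no contribution below $L_f$ loops, and at $L=L_f$

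$$
\beta^{ab}=-\frac{2c_L}{(16\pi^2)^L}\sum_{\rm fermions}w_i\left[(g^a)^2u_i+(g^b)^2v_i\right]^{L-1}+\text{higher loops}. \tag{26}
$$

The $c_L$ are the quenched QED coefficients. They are defined by the part of $da/d\ln\mu^2$ linear in the number of flavours, $n_f\sum_Lc_La^{L+1}$, with $a=e^2/16\pi^2$. They are known through five loops [14] and, recently, six [15]:

$$
\begin{gathered}
c_1=\tfrac43,\qquad c_2=4,\qquad c_3=-2,\qquad c_4=-46,\\
c_5=\tfrac{4157}6+128\,\zeta(3),\qquad c_6=-\tfrac{39239}6+5888\,\zeta(3)-12800\,\zeta(5).
\end{gathered} \tag{27}
$$

None of them vanishes. For example, the three fermions in Eq. (18) give no divergent mixing at one or two loops, and at three loops

$$
(16\pi^2)^3\beta^{ab}=480\,[3(g^a)^2-(g^b)^2]^2. \tag{28}
$$

Combining Eqs. (26) and (27) with Eq. (7) and statement (B), we arrive at:

> **(C)** *In a stable model the scalar charges are balanced, and the fermion charges satisfy the 21 conditions*
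> $$\sum_i(q^a_i)^{2j+1}(q^b_i)^{2k+1}=0,\qquad j+k\le5. \tag{29}$$
> *The fermion charges are consequently balanced if the bicharged fermions take at most six values of $(|q^a|,|q^b|)$, or if there are at most seven of them and their charges are integers. If $c_L\neq0$ for all $L$, they are balanced in every case.*
>
> *If $V$ has the form (19) and the scalar charge vectors are nonzero and distinct up to sign, then in a stable or unmixed model $V$ is invariant under the reflection.*

It matters here that the non-gauge couplings can be switched off. With $N=2$ supersymmetry they are tied to the gauge couplings, which are then renormalized only at one loop [16]. Two hypermultiplets with the first set of charges in Eq. (18) give no divergent mixing in a supersymmetric scheme, although they are unbalanced.

## 6. Summary and conclusions.

We have replaced the one-loop condition of Ref. [2] by an all-order criterion. A massive vectorlike spectrum can keep two Abelian gauge bosons unmixed at every scale exactly when it is symmetric under the reflection of one charge. The whole Lagrangian must then have this symmetry in any theory of fermions, and also in the presence of scalars with distinct nonzero charges and a potential of the form (19).

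Two facts make the proof possible. The first nonzero contribution to the mixing always comes from diagrams with a single matter loop. The Coulomb singularity then prevents these diagrams from cancelling at any order.

The test is finite for each spectrum. With $N$ bicharged fields, absence of gauge-induced mixing through $N$ loops implies its absence to all orders. The polygons (13) show that $N-1$ loops do not suffice, so no fixed loop order can decide the question for all spectra.

For the weaker requirement that the divergences cancel, we have settled the scalar charges completely. For fermions one case remains open: an unbalanced spectrum that satisfies all of Eq. (29) and for which the uncomputed coefficient $c_{L_f}$ happens to vanish. We have not treated chiral theories, nor the symmetry of potentials more general than those in (C).

## Appendix.

Here we extract the threshold singularities of the quenched functions $F^f_L$ (fermion) and $F^s_L$ (scalar). Let $m$ be the pole mass, and define

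$$
E=\sqrt s-2m<0,\qquad\kappa=\sqrt{-E/m},\qquad\eta=\frac{\alpha}{2\kappa}. \tag{A1}
$$

We use the following established result of the threshold expansion [17,18,19]. At each fixed order in $\alpha$, the leading nonanalytic term of the vacuum polarization for $\kappa\to0$ is that of the zero-distance Green function of $-\nabla^2/m-\alpha/r$. The S wave applies to fermions and the P wave to scalars. All other nonanalytic terms of the same order carry at least one more power of $\kappa$, up to logarithms. The leading terms come from Coulomb ladders on one matter loop, so they belong to the quenched functions.

The two Green functions are given in Eq. (4.53) of Ref. [18] and Eq. (3.3) of Ref. [19]. In the latter we use $\psi(2-\eta)=\psi(1-\eta)+1/(1-\eta)$. Dropping polynomials in $E$ and normalizing to the one-loop results, we have

$$
\sum_L\alpha^{L-1}F^f_L\simeq-\frac{\kappa}{8\pi}\,H,\qquad\sum_L\alpha^{L-1}F^s_L\simeq\frac{\kappa^3}{48\pi}\,(1-\eta^2)\,H, \tag{A2}
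$$

where

$$
H=1+2\eta\,[\ln\kappa+\gamma_E+\psi(1-\eta)]=1+2\eta\ln\kappa-2\sum_{n\ge2}\zeta(n)\,\eta^n. \tag{A3}
$$

Expanding in $\alpha$ gives the leading nonanalytic terms:

| $L$ | $8\pi F^f_L$ | $48\pi F^s_L$ |
|---|---|---|
| 1 | $-\kappa$ | $\kappa^3$ |
| 2 | $-\ln\kappa$ | $\kappa^2\ln\kappa$ |
| 3 | $\zeta(2)\,(2\kappa)^{-1}$ | $-\frac14[1+2\zeta(2)]\,\kappa$ |
| 4 | $\zeta(3)\,(2\kappa)^{-2}$ | $-\frac14\ln\kappa$ |
| $\ge5$ | $\zeta(L-1)\,(2\kappa)^{2-L}$ | $\frac14[\zeta(L-3)-\zeta(L-1)]\,(2\kappa)^{4-L}$ |

Since $\zeta(n)$ is positive and strictly decreasing for $n\geq2$, no entry vanishes. Every entry is nonanalytic in $E=-m\kappa^2$. In each row the scalar entry divided by the fermion entry tends to zero as $\kappa\to0$. These are the properties used in Section 3.
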